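\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}

\begin{document}

\title[Ancient solutions by truncation]{Ancient solutions of the heat equation by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the representation formula for nonnegative ancient solutions of the heat equation in $\R^n$. The solution is truncated to a bounded supersolution, and the formula is obtained from Duhamel's identity by one weak limit. No Harnack inequality, Choquet theory or uniqueness theorem for the positive Cauchy problem is used. The theorem of Lin and Zhang on ancient solutions of polynomial growth also receives a short proof, and their argument for the Riemannian representation formula is abridged.
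\end{abstract}
\maketitle

\section{Introduction}

Liouville's theorem leaves no room for nonconstant positive harmonic functions on $\R^n$. The heat equation is more generous. Each exponential $e^{x\cdot\zeta+t|\zeta|^2}$ is a positive solution, and it is ancient, meaning that it exists for all negative times. Superpositions of these exponentials turn out to be the only examples. This is the main theorem of Lin and Zhang \cite[Theorem 1.1]{LZ}, and in the form \eqref{cart} it goes back to Widder \cite{W63}. The known proofs all pass through a substantial theorem on positive solutions, which prompts the question:

{\it Can the representation be derived from the formula for the heat kernel alone?}

We show that it can. Throughout, an ancient solution is continuous for $t\le0$, and is smooth with $\partial_tu=\Delta u$ for $t<0$.

\begin{theorem}\label{thmain}
Let $u\ge0$ be an ancient solution on $\R^n\times(-\infty,0]$. There is a finite nonnegative Borel measure $\sigma$ on $\R^n$ with
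\begin{equation}\label{cart}
u(x,t)=\int_{\R^n}e^{x\cdot\zeta+t|\zeta|^2}\,d\sigma(\zeta),\qquad x\in\R^n,\ t\le0.
\end{equation}
Consequently $t\mapsto u(x,-t)$ is completely monotone, and
\begin{equation}\label{polar}
u(x,t)=\int_{[0,\infty)}\int_{S^{n-1}}e^{ts+\sqrt s\,x\cdot\xi}\,d\mu(\xi,s)\,d\rho(s)
\end{equation}
for some nonnegative Borel measures $\rho$ on $[0,\infty)$ and $\mu(\cdot,s)$ on $S^{n-1}$.
\end{theorem}

Three proofs should be compared with ours. Widder applies the Appell transform and then his representation and uniqueness theorem for nonnegative solutions of the Cauchy problem \cite{W44}. Kor\'anyi and Taylor \cite{KT} and Pinchover \cite{P} identify the minimal solutions by the parabolic Harnack inequality and then apply Choquet's theorem; see Mosconi \cite{Mo} for a concise account. Lin and Zhang combine the Li--Yau estimate, Bernstein's theorem and the representation of positive solutions of $\Delta h=sh$. Their proof is completed, in an addendum by Swayze, with the elliptic Harnack inequality and a Radon--Nikodym argument.

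Each of these proofs has to control an unbounded solution at infinity. We sidestep this by cutting off the \emph{values} of $u$. A concave truncation of $u$, switched on in the remote past, is a bounded supersolution, so it is the heat potential of a nonnegative source. As the truncation is removed, the source leaves every bounded set. Far away, the normalized heat kernel is one of the exponentials above, up to a small error. A weak limit then gives \eqref{cart}.

The plan of pushing sources to infinity is Martin's \cite{Ma}, and the limits of ratios of heat kernels are classical; see Doob \cite[Part 1, Chapter XIX]{D}. Concave functions of solutions are also a standard supply of supersolutions. What is added here is the use of an explicit bounded truncation in place of balayage and the Riesz decomposition. With it, the proof of \eqref{cart} needs only calculus and the weak compactness of bounded sets of measures.

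We also treat the second theorem of \cite{LZ}, where solutions may change sign. Let $\M$ be a complete, connected, noncompact Riemannian manifold with a base point $x_0$. Two hypotheses are made, for all $x\in\M$, $t\le0$ and $r>0$.

\smallskip
A. Volume doubling: $|B(x,2r)|\le d_0|B(x,r)|$.

B. Mean value inequality: every ancient solution $u$ satisfies
\[
|u(x,t)|\le\frac{m_0}{r^2|B(x,r)|}\int_{t-r^2}^t\int_{B(x,r)}|u|\,dy\,d\tau .
\]

\noindent Put $\eta=\log_2d_0$. For $q\ge1$, let $H^q$ be the space of ancient solutions on $\M$ with $|u(x,t)|\le C_u(d(x,x_0)+\sqrt{|t|}+1)^q$.

\begin{theorem}\label{thpoly}
Assume A and B.

(a) $\dim H^q\le e^2m_0^2d_0\,(8q+4\eta+12)^{\eta+1}\le C(d_0,m_0)\,q^{\eta+1}$.

(b) If $k$ is the least integer greater than $q/2$, then each $u\in H^q$ has the form $u=\sum_{i=0}^{k-1}u_i(x)t^i$, where $\Delta u_i=(i+1)u_{i+1}$ for $i\le k-2$ and $\Delta u_{k-1}=0$.
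\end{theorem}

For (a) we use two devices of Colding and Minicozzi \cite{CM97} and Li \cite{Li}: the growth of a Gram determinant, and the sum of the squares of an orthonormal basis. Replacing domains by an exponential weight removes the nondegeneracy lemma, the iteration and the singular boundary integral of \cite{LZ}. Derivatives of such determinants appear in \cite{LW}, and related weighted arguments appear in \cite{BCH,Wa}. Part (b) is deduced from (a) by showing that $\partial_t$ is nilpotent, in the spirit of the argument for groups in \cite{MPTY}. A sharper comparison of $H^q$ with spaces of harmonic functions was obtained in \cite{CM21}; we do not reprove it.

Theorem \ref{thmain} is proved in Section 2, where we also discuss its Riemannian version. Section 3 contains the proof of Theorem \ref{thpoly} and is independent of Section 2.

\section{Positive ancient solutions}

Let $G(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ for $t>0$, and $G(x,t)=0$ for $t\le0$.

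\begin{proof}[Proof of Theorem \ref{thmain}]
{\it Step 1. Truncation.} Fix a smooth, bounded, concave $\Phi\ge0$ on $[0,\infty)$ with $\Phi(r)=r$ for $r\le1$. Fix a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,-2]$ and $\theta=1$ on $[-1,\infty)$. For $j=1,2,\dots$ set
\[
F_j=j\,\theta(t/j)\,\Phi(u/j).
\]
Then $F_j$ is bounded, it vanishes for $t\le-2j$, and
\[
f_j:=(\partial_t-\Delta)F_j=\theta'(t/j)\,\Phi(u/j)-j^{-1}\theta(t/j)\,\Phi''(u/j)\,|\nabla u|^2\ge0 .
\]
On any given bounded set we have $F_j=u$ and $f_j=0$ once $j$ is large.

Because $F_j$ is bounded, Duhamel's identity holds for all $x$ and all $t\le0$:
\begin{equation}\label{duh}
F_j(x,t)=\iint G(x-y,t-\tau)\,f_j(y,\tau)\,dy\,d\tau .
\end{equation}
To check this, write $\Gamma(y,\tau)=G(x-y,t-\tau)$. Let $\chi(y)=\chi_1(y/R)$, where $\chi_1\in C_c^\infty$ is radially nonincreasing and equals $1$ near $0$. For $\tau<t$, integration by parts gives
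\[
\frac{d}{d\tau}\int\chi\Gamma F_j\,dy=\int\chi\Gamma f_j\,dy+\int F_j\,(2\nabla\chi\cdot\nabla\Gamma+\Gamma\Delta\chi)\,dy .
\]
For fixed $j$, the last term is $O(R^{-1}(t-\tau)^{-1/2}+R^{-2})$. Integrate over $-2j<\tau<t$ and let $R\to\infty$. Monotone convergence yields \eqref{duh}.

\smallskip
{\it Step 2. The kernel at infinity.} On $\R^n\times(-\infty,0)$ consider the measures $d\pi_j=G(y,-\tau)f_j(y,\tau)\,dy\,d\tau\ge0$, and fix $(x,t)$ with $t<0$. For large $j$, applying \eqref{duh} at $(0,0)$ and at $(x,t)$ gives
\begin{equation}\label{rep}
\int d\pi_j=u(0,0),\qquad \int K\,d\pi_j=u(x,t),\qquad K(y,\tau):=\frac{G(x-y,t-\tau)}{G(y,-\tau)} .
\end{equation}
Put
\[
\zeta=\frac{y}{2|\tau|},\qquad p=x\cdot\zeta+t|\zeta|^2,\qquad a=\frac{|\tau|}{t-\tau}.
\]
If $\tau\ge t$, then $K=0$. If $\tau<t$, then $a>1$, and expanding $|x-y|^2$ shows that
\[
K=a^{n/2}\exp\Big(ap-\frac{|x|^2}{4(t-\tau)}\Big).
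\]
We claim that
\begin{equation}\label{asym}
K-e^{p}\to0\qquad\text{as }|y|+|\tau|\to\infty .
\end{equation}
Since $a\le e^{a-1}$, we have $0\le K\le e^p$ whenever $p\le-n/2$. Also $p\to-\infty$ as $|\zeta|\to\infty$, because $t<0$. So, given $\varepsilon>0$, there is $L$ such that $|K-e^p|<\varepsilon$ wherever $|\zeta|>L$. In the remaining region $|y|\le2L|\tau|$, and there $|y|+|\tau|\to\infty$ forces $\tau\to-\infty$. Then $a\to1$ while $p$ stays bounded, so $K-e^p\to0$ uniformly. This proves \eqref{asym}.

\smallskip
{\it Step 3. The limit.} Let $\sigma_j$ be the image of $\pi_j$ under $(y,\tau)\mapsto\zeta$. The measures $\pi_j$ have bounded mass, and they eventually vanish on each bounded set. Hence \eqref{rep} and \eqref{asym} give
\[
u(x,t)=\lim_{j\to\infty}\int_{\R^n}e^{x\cdot\zeta+t|\zeta|^2}\,d\sigma_j(\zeta),\qquad t<0 .
\]
The $\sigma_j$ do not depend on $(x,t)$. A subsequence converges to a finite measure $\sigma\ge0$ against all continuous functions that vanish at infinity, and the integrand above is such a function. This proves \eqref{cart} for $t<0$. Monotone convergence as $t\uparrow0$ extends it to $t=0$.

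Differentiating \eqref{cart} shows that $\partial_t^ku\ge0$ for all $k$ and all $t<0$, which is complete monotonicity. Formula \eqref{polar} is \eqref{cart} in polar coordinates: $\rho$ is the image of $\sigma$ under $\zeta\mapsto|\zeta|^2$, and $\mu(\cdot,s)$ is the conditional distribution of $\zeta/|\zeta|$ given $|\zeta|^2=s$. For $s=0$ any probability measure on the sphere will do.
\end{proof}

\begin{remark}
Widder's uniqueness theorem is now a consequence. A nonnegative solution on a strip with zero initial values, extended by zero to earlier times, is ancient and vanishes somewhere. So $\sigma=0$ in \eqref{cart}.
\end{remark}

\medskip
We turn to the Riemannian version \cite[Theorem 2.1]{LZ}. Without an explicit kernel our gain is smaller. We keep the strategy of \cite{LZ} and only replace the Harnack and Radon--Nikodym argument of the addendum by a disintegration. The result is comparable in length to the Choquet argument in \cite{Mo}. Three classical theorems are used.

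\begin{itemize}
\item Li--Yau \cite{LY}: if $\M^n$ has nonnegative Ricci curvature, every positive solution $v$ of the heat equation on $\M\times(-T,0)$ satisfies $\partial_tv/v\ge-n/(2(t+T))$.
\item Bernstein \cite[Theorem 1.4]{SSV}: a completely monotone function on $(0,\infty)$ is the Laplace transform of a unique nonnegative measure on $[0,\infty)$.
\item Martin \cite{Ma,A}: let $s>0$ and let $g_s$ be the minimal Green's function of $s-\Delta$. The Martin boundary $\Sigma_s$ indexes the limits $P_s(\cdot,w)$ of $g_s(\cdot,y)/g_s(x_0,y)$ as $y\to\infty$. Every nonnegative solution of $\Delta h=sh$ equals $\int_{\Sigma_s}P_s(\cdot,w)\,d\mu(w)$ for some Borel measure $\mu\ge0$.
\end{itemize}
Under nonnegative Ricci curvature, nonnegative harmonic functions are constant \cite{Y}. So for $s=0$ the last formula holds with $\Sigma_0$ a point and $P_0=1$.

\begin{theorem}\label{thman}
Suppose $\M$ has nonnegative Ricci curvature, and let $u\ge0$ be an ancient solution on $\M$. Then $t\mapsto u(x,-t)$ is completely monotone, and there are nonnegative Borel measures $\rho$ on $[0,\infty)$ and $\mu(\cdot,s)$ on $\Sigma_s$ with
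\[
u(x,t)=\int_{[0,\infty)}\int_{\Sigma_s}e^{ts}P_s(x,w)\,d\mu(w,s)\,d\rho(s).
\]
\end{theorem}

\begin{proof}
Apply the Li--Yau inequality to $u+1$ and let $T\to\infty$. This gives $\partial_tu\ge0$, and by induction $\partial_t^ku\ge0$ for all $k$. By Bernstein's theorem, $u(x,t)=\int e^{ts}d\nu_x(s)$ for $t\le0$. The measure $\nu_x$ is Borel in $x$, since its integral against any polynomial in $e^{-s}$ is continuous in $x$.

Choose a continuous $b>0$ on $\M$ with $\int b\,u(\cdot,0)\,dx<\infty$. Disintegrate the finite measure $b(x)\,d\nu_x(s)\,dx$ as $dm_s(x)\,d\rho(s)$, where the $m_s$ are probability measures on $\M$. For $\phi\in C_c^\infty(\M)$,
\begin{equation}\label{dis}
\int\phi\,u(\cdot,t)\,dx=\int e^{ts}\int\frac{\phi}{b}\,dm_s\,d\rho(s).
\end{equation}
The heat equation now says that $\int e^{ts}\int b^{-1}(\Delta\phi-s\phi)\,dm_s\,d\rho(s)=0$ for all $t<0$. By uniqueness of Laplace transforms, the inner integral vanishes for $\rho$-almost every $s$. Let $\phi$ range over a countable dense set and apply Weyl's lemma. For $\rho$-almost every $s$ we get $dm_s=b\,h_s\,dx$, with $h_s\ge0$ smooth and $\Delta h_s=sh_s$.

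The functions $h_s$ are subharmonic and $\int b\,h_s\,dx=1$, so they are locally bounded uniformly in $s$. Hence $\int e^{ts}h_s(x)\,d\rho(s)$ is continuous in $x$, and by \eqref{dis} it equals $u(x,t)$ everywhere. Martin's theorem, applied to each $h_s$, finishes the proof.
\end{proof}

\section{Ancient solutions of polynomial growth}

Iterating A gives
\begin{equation}\label{vol}
|B(x,\kappa r)|\le d_0\kappa^\eta|B(x,r)|,\qquad\kappa\ge1 .
\end{equation}
Integrals without a stated domain are taken over $\M\times(-\infty,0]$.

\begin{proof}[Proof of Theorem \ref{thpoly}, part (a)]
Let $V\subset H^q$ have finite dimension $m\ge1$ and a basis $v_1,\dots,v_m$. Put $N=2q+\eta+3$ and
\[
\ell=\ell_R(x,t)=\frac{d(x,x_0)}{R}+\frac{|t|}{R^2},\qquad A_{ij}(R)=\int v_iv_j\,e^{-\ell}\,dx\,dt .
\]

{\it Step 1. Choice of scale.} For $R,l\ge1$, the set $\{\ell<l\}$ has volume $O(l^{\eta+1}R^{\eta+2})$ by \eqref{vol}, and on it $v_i=O((lR)^q)$. Summing over integers $l$ shows that $A(R)$ is finite and smooth in $R$, with $A_{ij}(R)=O(R^{N-1})$. It is positive definite because the weight is everywhere positive. Since $\det A(R)=O(R^{m(N-1)})$, there is an $R\ge1$ at which
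\[
R\,(\log\det A)'(R)\le mN .
\]
Fix this $R$. A change of basis only adds a constant to $\log\det A$, so we may assume $A(R)=I$. Put $S=\sum v_i^2$. Then $(\log\det A)'=\operatorname{tr}A'$ at $R$, and $-R\,\partial_R\ell\ge\ell$. Therefore
\[
\int Se^{-\ell}=m,\qquad\int\ell\,Se^{-\ell}\le mN ,
\]
and Markov's inequality gives
\begin{equation}\label{half}
\int_{\{\ell<2N\}}Se^{-\ell}\ge\frac m2 .
\end{equation}

{\it Step 2. A pointwise bound.} Given $(x,t)$, there is $v=\sum c_iv_i$ with $\sum c_i^2=1$ and $v(x,t)^2=S(x,t)$. We have $\int v^2e^{-\ell}=1$, and $\ell\le\ell(x,t)+2$ on $B(x,R)\times[t-R^2,t]$. So B and the Cauchy--Schwarz inequality give
\begin{equation}\label{point}
S(x,t)\,e^{-\ell(x,t)}\le\frac{e^2m_0^2}{R^2|B(x,R)|}.
\end{equation}
On $\{\ell<2N\}$ we have $|t|<2NR^2$ and $x\in B(x_0,2NR)$. For such $x$,
\[
|B(x_0,2NR)|\le|B(x,4NR)|\le d_0(4N)^\eta|B(x,R)| .
\]
Inserting \eqref{point} into \eqref{half}, we find $m/2\le e^2m_0^2\cdot2N\cdot d_0(4N)^\eta$. That is, $m\le e^2m_0^2d_0(4N)^{\eta+1}$. As $V$ was arbitrary, (a) follows.
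\end{proof}

\begin{proof}[Proof of Theorem \ref{thpoly}, part (b)]
Regard the elements of $H^q$ as functions on $\{t<0\}$, and allow complex values. The space is invariant under backward shifts in time. By (a) it is finite dimensional, hence closed under pointwise limits. So $\partial_t$ maps $H^q$ to itself.

Let $\lambda$ be an eigenvalue of this map. An eigenvector has the form $e^{\lambda t}h(x)$, where $h\not\equiv0$ has polynomial growth and $\Delta h=\lambda h$. The growth bound as $t\to-\infty$ forces $\operatorname{Re}\lambda\ge0$. Take a Lipschitz cutoff $\psi$ with $\psi=1$ on $B(x_0,R)$, $\psi=0$ outside $B(x_0,2R)$ and $|\nabla\psi|\le1/R$. Testing the equation with $\psi^2\bar h$ gives, with norms in $L^2(\M)$,
\[
\big|\,\lambda\|\psi h\|^2+\|\psi\nabla h\|^2\,\big|\le2\|\psi\nabla h\|\,\|h\nabla\psi\| .
\]
Since $\operatorname{Re}\lambda\ge0$, the left side dominates both $\|\psi\nabla h\|^2$ and $|\lambda|\,\|\psi h\|^2$. The first bound gives $\|\psi\nabla h\|\le2\|h\nabla\psi\|$, and the second then gives
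\[
|\lambda|\int_{B(x_0,R)}|h|^2\,dx\le\frac4{R^2}\int_{B(x_0,2R)}|h|^2\,dx .
\]
If $\lambda\ne0$, these integrals grow faster than every power of $R$ along $R=2^j$. This contradicts \eqref{vol} and the polynomial growth of $h$.

Thus $\partial_t$ is nilpotent on $H^q$, and each $u\in H^q$ is a polynomial in $t$. At fixed $x$ we have $u=O(|t|^{q/2})$, so the degree is at most $k-1$. Comparing powers of $t$ in $\Delta u=\partial_tu$ gives the stated relations among the $u_i$.
\end{proof}

\end{document}
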